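\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Acr}{A_{\mathrm{crys}}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
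\newtheorem{convnot}[theorem]{Notation and conventions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}

\title[Bounded torsion in $p$-adic étale cohomology]{Bounded torsion in $p$-adic étale cohomology:\\ affinoids and the two towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth affinoid over $\mathbb C_p$. Bosco proved that the groups $H^i(X,\Zz_p)$ have finite torsion if $X$ has good reduction, and conjectured this for all $X$. We compute the torsion for all $X$, up to groups of bounded exponent, from the special fiber of a semistable hypercover. We deduce that the spaces $H^i(X,\Qq_p)$ are all Banach if and only if the higher Hodge--Witt cohomology of this special fiber has finite rank. This holds when the reduction has isolated singularities, and fails in general. Both behaviors occur for local Shimura varieties. For $\mathrm{GL}_h$ with $h\ge3$, every Lubin--Tate space of positive level has unbounded torsion in each degree from $2$ to $h-1$, whereas every Drinfeld covering has bounded torsion in degree $2$.
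\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Put $W=W(k)$, and let $C$ be the completed algebraic closure of $W[1/p]$. For $k=\overline\Ff_p$ this is $\mathbb C_p$.\medskip

The $p$-adic Langlands program uses the étale cohomology $H^i(X,\Qq_p)=H^i(X,\Zz_p)[1/p]$ of non-proper rigid spaces over $C$, as in \cite{CDN20}. It is much less understood than pro-étale cohomology with $\Qq_p$-coefficients; see the survey \cite{CN26}. A first question is whether it is a Banach space for its $p$-adic topology. This happens exactly when the torsion of $H^i(X,\Zz_p)$ is \emph{bounded}, that is, killed by a power of $p$ (Lemma \ref{complete}). For affinoids, Bosco proposed a stronger property.

\begin{conj}[{\cite[Conjecture 1.1(i)]{Bos24}}]\label{conj}
If $X$ is a smooth affinoid over $C$, each group $H^i(X,\Zz_p)$ has finite torsion.
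\end{conj}

He proved this when $X$ has an affine smooth formal model, by identifying the torsion with that of the logarithmic de Rham--Witt cohomology of the special fiber. Among local Shimura varieties of higher dimension, the main known case is Drinfeld's symmetric space, whose cohomology is torsion-free \cite{CDN21}.\medskip

We determine which smooth affinoids have Banach cohomology. Every smooth affinoid $X$ has an affine algebraic model $S$. By de Jong's theorem, $S$ has a proper hypercover by semistable schemes. Let $Y$ be the special fiber of this hypercover and $W\omega^\bullet$ its Hyodo--Kato de Rham--Witt complex (Notation \ref{hyper}). If $S$ has a semistable modification with the same generic fiber, its special fiber can be taken for $Y$.

\begin{theorem}[Theorem \ref{criterion}]\label{A}
Let $X$ be a smooth affinoid over $C$, and let $n\ge0$. The following are equivalent.
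\begin{enumerate}[(i)]
\item $H^i(X,\Zz_p)$ has bounded torsion for all $i\le n+1$.
\item $H^i(X,\Qq_p)$ is a Banach space for all $i\le n+1$.
\item $H^a(Y,W\omega^b)[1/p]$ is finite-dimensional whenever $a\ge1$ and $a+b\le n$.
\end{enumerate}
\end{theorem}

The groups in (iii) measure how far the singularities of $S$ are from being Witt-rational, in the spirit of \cite{CR12}. Only singularities along a locus of positive dimension matter: the conditions hold for all $n$ if $S$ is smooth or strictly semistable outside finitely many points of its special fiber (Corollary \ref{isolated}). For example, let $p\ne3$ and consider the surfaces
$$x^3+y^3+z^3=p\qquad\text{and}\qquad x^3+y^3=p$$
in the closed unit ball of dimension $3$. The first has bounded torsion in all degrees. The second has unbounded torsion in degree $2$ (Remark \ref{example}), so Conjecture \ref{conj} is false as stated.\medskip

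Theorem \ref{A} rests on a formula for the torsion in each degree. Put
$$G^n=H^n\bigl(Y,\tau^{<n}(W\omega^\bullet\otimes\Qq_p/\Zz_p)\bigr).$$
This is the group of Zariski locally trivial classes in the $n$-th log crystalline cohomology of $Y$ with coefficients in $\Qq_p/\Zz_p$. Let $G^n_{\mathrm{div}}$ be its maximal divisible subgroup.

\begin{theorem}[Theorem \ref{formula}]\label{B}
Let $X$ be a smooth affinoid over $C$, and let $n\ge1$. Up to bounded groups, the torsion of $H^{n+1}(X,\Zz_p)$ is an infinite direct sum of copies of $G^n/G^n_{\mathrm{div}}$.
\end{theorem}

The proof uses the comparison with syntomic cohomology of Tsuji and Colmez--Nizioł. The main step is to replace $\Acr$ by a quotient on which Frobenius is, apart from the constants, a sum of shift operators. To pass to Theorem \ref{A}, we compare two filtrations on Hodge--Witt cohomology. Along a subvariety of positive dimension, lengths grow exponentially for the $V$-adic filtration. Bounded torsion would force them to grow linearly, as they then do for the $p$-adic filtration.\medskip

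Finally we treat the two basic towers of local Shimura varieties. Although they agree at infinite level, they behave in opposite ways.

\begin{theorem}[Theorem \ref{LT}, Theorem \ref{Dr}]\label{Cc}
Let $L$ be a finite extension of $\Qq_p$, and let $h\ge3$.
\begin{enumerate}[(i)]
\item If $M$ is a Lubin--Tate space for $\mathrm{GL}_h(L)$ over $\mathbb C_p$ with Drinfeld level structure of positive level, then $H^i(M,\Zz_p)$ has unbounded torsion for $2\le i\le h-1$.
\item If $M$ is a Drinfeld covering of any level of the symmetric space for $\mathrm{GL}_h(L)$ over $\mathbb C_p$, then $H^2(M,\Zz_p)$ has bounded torsion.
\end{enumerate}
\end{theorem}

For $\mathrm{GL}_3$, the middle degree cohomology with $\Qq_p$-coefficients is therefore Banach on the Drinfeld side and not even separated on the Lubin--Tate side.

\begin{rmk}[Earlier work]
The line bundles used for Theorem \ref{Cc}(i) are modeled on van der Put's description of the class group of an affinoid curve \cite{vdP80}, and on the failure of homotopy invariance for Picard groups of affinoids, which goes back to Gerritzen \cite{Ger77}. Their Chern classes are detected on affinoids. They thus differ from the classes in $H^2$ of the open disc found in \cite[Appendix A]{CDN22}, which come from a derived limit. Taylor \cite{Tay23} constructed non-trivial $p$-torsion line bundles on the first Drinfeld covering. Separatedness questions for the crystalline cohomology of smooth affine varieties are studied in \cite{CD25}.
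\end{rmk}

\begin{rmk}[What remains open]
Our methods ignore bounded groups, so they do not decide when bounded torsion is finite. We also do not know whether the Drinfeld coverings have bounded torsion in degrees $\ge3$.
\end{rmk}

\begin{convnot}
We put $R\Gamma(X,\Zz_p)=R\lim_r R\Gamma_{\text{\'et}}(X,\Zz/p^r)$ and ignore Tate twists. We write $M\sim M'$ if $M$ and $M'$ are linked by maps with bounded kernels and cokernels. We put $\overline M=M/M_{\tors}$. A $W$-module $M$ is \emph{small} if $M[1/p]$ is finite-dimensional. For complexes, quotients and completions are derived, and $E^{\varphi=p^n}$ is the fiber of $\varphi-p^n$.

We use three standard facts on groups that are derived complete for an endomorphism $V$, such as $V=p$. They are stable under kernels and cokernels. A subgroup $M'$ with $M'\subset VM'$ is zero. If the $V$-power torsion is killed by a power of $V$, the group is $V$-adically separated and complete.
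\end{convnot}

\section{Torsion and the special fiber}

This section proves the following formula.

\begin{theorem}\label{formula}
Let $X$ be a smooth affinoid over $C$, let $n\ge1$, and let $Y$ be as in Notation \ref{hyper}. There is an infinite set $\Sigma$ such that
$$H^{n+1}(X,\Zz_p)_{\tors}\sim\bigoplus\nolimits_\Sigma G^n/G^n_{\mathrm{div}}.$$
\end{theorem}

\subsubsection*{\normalfont\textbf{Semistable hypercovers}}

\begin{notation}\label{hyper}
By \cite[Théorème 7 and Remarque 2]{Elk73}, there are a finite extension $K$ of $W[1/p]$ and a flat affine $\cl O_K$-scheme $S=\Spec R$ of finite type, with $S_K$ smooth, such that $X$ is the generic fiber of the completion of $S\otimes\cl O_C$. By \cite[Theorem 6.5]{dJ96}, after enlarging $K$ there is an $(n+3)$-truncated simplicial $S$-scheme $\cl X_\bullet$ with the following properties.
\begin{enumerate}[(a)]
\item Each $\cl X_m$ is proper over $S$. It is a finite disjoint union of base changes to $\cl O_K$ of strictly semistable schemes over rings of integers of subfields of $K$.
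\item The generic fibers form a truncated proper hypercover of $S_K$.
\end{enumerate}
Cohomological descent then holds in degrees $\le n+2$. Cohomology of $\cl X_\bullet$ is a finite limit of the cohomologies of its terms.

Let $\pi$ be a uniformizer of $K$. Give $\cl X_m$ the log structure of its special fiber $Y_m$. Then $Y=Y_\bullet$ is log smooth of Cartier type over the standard log point. We write $\omega^\bullet$ for log de Rham complexes and $W\omega^\bullet$ for the de Rham--Witt complex of $Y$ of \cite[\S4]{HK94}, on the Zariski site.
\end{notation}

We need the following properties; see \cite[\S4]{HK94}, \cite{Lor02} and \cite{Yao23}.
\begin{enumerate}[(W1)]
\item The $W\omega^b$ are $p$-torsion-free $W\cl O_Y$-modules with operators $F,V$ satisfying $FV=VF=p$, $FdV=d$ and $V(F(a)x)=aV(x)$. We have $R\Gamma(Y,W\omega^b)=R\lim_rR\Gamma(Y,W_r\omega^b)$. In particular this complex is derived complete for $p$ and for $V$.
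\item $D=R\Gamma(Y,W\omega^\bullet)$ is the log crystalline cohomology of $Y$ over $(W,\ 1\mapsto0)$. Its Frobenius $\varphi$ is $p^bF$ in degree $b$.
\item $F^rW\omega^b=d^{-1}(p^rW\omega^{b+1})$, and $W\omega^\bullet/p\to\omega^\bullet_Y$ is a quasi-isomorphism.
\item The fiber of $F-1$ on $R\Gamma(Y,W\omega^b)$ reduces modulo $p$ to $R\Gamma_{\text{\'et}}(Y,\omega^b_{\log})$, where $\omega^b_{\log}\subset\omega^b_Y$ is the sheaf of logarithmic forms.
\end{enumerate}

Let $W\omega^{<m}$ be the quotient complex in degrees $<m$, and put
$$P_m=R\Gamma(Y,W\omega^{<m}).$$
The maps $p^{m-1-b}V$ on $W\omega^b$ define an injective endomorphism $V_m$ of $W\omega^{<m}$, with $V_m\varphi=\varphi V_m=p^m$. The complex $P_m$ is derived $V_m$-complete. We write $V$ for $V_m$ when $m$ is clear.

Inverting $V_n$ inverts $p$ in degrees $<n-1$. In degree $n-1$ it gives $\bigcup_r p^{-r}F^rW\omega^{n-1}$. Hence (W3) yields
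\begin{equation}\label{covectors}
W\omega^{<n}[1/V]/W\omega^{<n}=\tau^{<n}(W\omega^\bullet\otimes\Qq_p/\Zz_p),
\end{equation}
and there is an exact sequence
\begin{equation}\label{Gseq}
0\to\coker\bigl(H^n(P_n)\to H^n(P_n)[1/V]\bigr)\to G^n\to H^{n+1}(P_n)[V^\infty]\to0.
\end{equation}

\subsubsection*{\normalfont\textbf{Syntomic cohomology}}

Let $E$ be the $p$-complete log crystalline cohomology of $\cl X_\bullet\otimes\cl O_C$ over $\Acr$, with its Frobenius and its divided power filtration. The syntomic complex is $E_{\mathrm{syn}}=\fib(\varphi-p^n\colon\Fil^nE\to E)$. Its reduction modulo $p^r$ is the cohomology of a complex of étale sheaves $\cl S_r(n)$ on $Y$.

\begin{theorem}[{\cite[Theorem 3.3.4]{Tsu99}, \cite[Theorem 1.1]{CN17}}]\label{period}
There are functorial period maps from $\cl S_r(n)$ to the geometric nearby cycles $R\Psi(\Zz/p^r(n))$, compatible in $r$. On cohomology sheaves of degree $\le n$, their kernels and cokernels are killed by a power of $p$ independent of $r$.
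\end{theorem}

\begin{lemma}\label{syn}
We have $H^{n+1}(X,\Zz_p)_{\tors}\sim H^{n+1}(E^{\varphi=p^n})_{\tors}$.
\end{lemma}

\begin{proof}
By proper base change, proper descent and \cite[Theorem 3.5.13]{Hub96}, the complex $R\Gamma(Y,R\Psi\Zz/p^r)$ computes $H^j(X,\Zz/p^r)$ for $j\le n+2$. As in \cite[\S2]{Bos24}, we use that any complex $Q$ satisfies
$$H^{n+1}(Q)[p^r]=\coker\bigl(H^n(Q)\to H^n(Q/p^r)\bigr).$$
The right side only involves degree $n$. So Theorem \ref{period} gives $H^{n+1}(E_{\mathrm{syn}})_{\tors}\sim H^{n+1}(X,\Zz_p)_{\tors}$.

There is a fiber sequence $E_{\mathrm{syn}}\to E^{\varphi=p^n}\to E/\Fil^n$. By the filtered Poincaré lemma, $E/\Fil^n$ is a finite extension of the complexes $R\Gamma(\cl X_\bullet,\omega^b)\hot_{\cl O_K}\cl O_C[-b]$ with $b<n$. For $1\le a\le n+2$ the $R$-module $H^a(\cl X_\bullet,\omega^b)$ is finitely generated. After inverting $p$ it becomes $H^a(S_K,\Omega^b)=0$, by $h$-descent for differential forms on smooth varieties in characteristic $0$ \cite{HJ14}. So it is bounded. Hence $H^n(E/\Fil^n)$ and $H^{n+1}(E/\Fil^n)$ are bounded.
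\end{proof}

Put $t=[\pi^\flat]\in A_{\inf}$ and $\Lambda=A_{\inf}/t$. This is a $p$-complete, $p$-torsion-free $W$-algebra with a surjective Frobenius $\varphi$, and $\Lambda/p=\cl O_C/\pi$.

\begin{lemma}\label{Lambda}
There is a map $E^{\varphi=p^n}\to(D\hot_W\Lambda)^{\varphi=p^n}$ whose fiber has bounded cohomology groups.
\end{lemma}

\begin{proof}
Let $e$ be the ramification index of $K$, and put $t_j=t^j/\lfloor j/e\rfloor!$. The $t_j$ with $j\ge0$ topologically generate $\Acr$ as an $A_{\inf}$-module. There is a surjection of divided power rings $\Acr\to\Lambda$, whose kernel $J$ is topologically generated by the $t_j$ with $j\ge1$.

We may compute $E$ with the log structure $1\mapsto t$ on $\Acr$. This becomes $1\mapsto0$ on $\Lambda$, and $\cl X_\bullet\otimes\cl O_C/\pi=Y\otimes_k\Lambda/p$ as log schemes. Apply crystalline base change \cite[\S1.11]{Bei13} to $\Acr\to\Lambda$ and to $W\to\Lambda$. This gives a Frobenius equivariant isomorphism $E\hot_{\Acr}\Lambda\simeq D\hot_W\Lambda$.

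It remains to bound $(E\hot_{\Acr}J)^{\varphi=p^n}$. We have
$$\varphi^s(t_j)=\frac{\lfloor jp^s/e\rfloor!}{\lfloor j/e\rfloor!}\,t_{jp^s}.$$
For $j\ge1$ the coefficient is a product of at least $\lfloor(p^s-1)/e\rfloor$ consecutive integers. So $\varphi^s(J)\subset p^{ns+1}J$ for large $s$. On $E\hot J$, the map $\varphi^s-p^{ns}$ is then $p^{ns}$ times an automorphism. It is a multiple of $\varphi-p^n$, so $p^{ns}$ kills the kernel and cokernel of $\varphi-p^n$ on cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Write $\Lambda=W\oplus I$, where $I$ is the kernel of $\Lambda\to W(k)$. By Lemmas \ref{syn} and \ref{Lambda}, we must compute the torsion in degree $n+1$ of $D^{\varphi=p^n}$ and of $(D\hot I)^{\varphi=p^n}$.

On $R\Gamma(Y,W\omega^b)$, the map $\varphi-p^n$ equals $p^bF(1-p^{n-b-1}V)$ if $b<n$, and $-p^n(1-p^{b-n}F)$ if $b>n$. In both cases its fiber has bounded cohomology. Thus $H^{n+1}(D^{\varphi=p^n})\sim H^1(Q)$, where $Q$ is the fiber of $F-1$ on $R\Gamma(Y,W\omega^n)$. By (W4), $H^1(Q)[p]$ is a quotient of $H^0(Y,\omega^n_{\log})$. This group embeds in the group of logarithmic $n$-forms on the dense smooth locus of $Y_0$, which is finite by \cite[Proposition 4.2(i)]{Bos24}. A derived $p$-complete group with finite $p$-torsion has finite torsion \cite[Lemma 4.3]{Bos24}. So the first summand has bounded torsion.

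Frobenius is surjective on $I$ and locally nilpotent on $I/p$. Its kernel on $I$ therefore reduces to its kernel on $I/p$, which has infinite dimension. Choose a topological $W$-basis $(e_{\sigma,0})_{\sigma\in\Sigma}$ of $\ker(\varphi|I)$, and elements $e_{\sigma,r}\in I$ with $\varphi(e_{\sigma,r+1})=e_{\sigma,r}$. The $e_{\sigma,r}$ reduce to a basis of $I/p$, so they form a topological basis of $I$. Hence $(D\hot I)^{\varphi=p^n}$ is the completed sum over $\Sigma$ of copies of
$$\fib\Bigl(\varphi z-p^n\colon\bigoplus\nolimits_{r\ge0}De_r\to\bigoplus\nolimits_{r\ge0}De_r\Bigr),\qquad ze_{r+1}=e_r,\quad ze_0=0.$$

We compute this fiber on sheaves. On $\bigoplus_rW\omega^be_r$ with $b\ge n$, the map is $p^n$ times an automorphism, because $z$ is locally nilpotent. On $\bigoplus_rW\omega^{<n}e_r$ it equals $\varphi(z-V)$, and $\varphi$ is injective with cokernel killed by $p^n$. The map $z-V$ is injective, and $\sum x_re_r\mapsto\sum V^{-r-1}x_r$ identifies its cokernel with (\ref{covectors}).

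So, up to bounded groups, $H^{n+1}((D\hot I)^{\varphi=p^n})$ is an extension of a Tate module, which is torsion-free, by $\mathrm{Ext}^1(\Qq_p/\Zz_p,G)$, where $G=\bigoplus_\Sigma G^n$. The exact sequence
$$0\to G/G_{\mathrm{div}}\to\mathrm{Ext}^1(\Qq_p/\Zz_p,G)\to\mathrm{Ext}^1(\Zz[1/p],G)\to0$$
shows that the torsion of this group is $G/G_{\mathrm{div}}$.
\end{proof}

\section{Preliminaries on Hodge--Witt cohomology}

When $Y$ is proper, its Hodge--Witt cohomology is described by the theory of Illusie--Raynaud \cite{IR83}. Our $Y$ is only proper over an affine scheme. Here we prove the finiteness statements that we need in this case.

\begin{lemma}\label{complete}
Let $M$ be a derived $p$-complete module over $W$ or $\Zz_p$.
\begin{enumerate}[(i)]
\item $M$ has bounded torsion if and only if $\overline M$ is $p$-adically separated. In that case $\overline M$ is complete.
\item If $M$ is small, then it has bounded torsion and $\overline M$ is finitely generated.
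\item If $M$ has bounded torsion and $M_0\subset M$ is small, then $M_0$ has finitely generated image in $\overline M$, and $M/M_0$ has bounded torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
A derived complete torsion module is bounded \cite{Bha19}. If $\overline M$ is separated, it is complete, being a separated quotient of $M$. Then $M_{\tors}$ is derived complete, hence bounded. Conversely, if $M_{\tors}=M[p^c]$, then $\overline M$ is derived complete and torsion-free. This proves (i). For (ii), apply \cite{Bha19} to the quotient of $M$ by a finitely generated submodule of full rank. For (iii), the saturation of the image of $M_0$ in $\overline M$ is separated of finite rank, hence finitely generated.
\end{proof}

\begin{notation}
Choose generators $g_1,\dots,g_s$ of the $k$-algebra $R/\pi$. Let $B=W[t_1,\dots,t_s]$ act on $W\omega^b$ through $t_i\mapsto[g_i]$. Let $F$ be the Frobenius lift of $B$ with $F(t_i)=t_i^p$, and put $B_r=F^r(B)$. We call an additive map $V$ \emph{semilinear} if $V(F(a)x)=aV(x)$.

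The differential of $W\omega^\bullet/p^r$ is $B_r$-linear. Hence the cohomology groups of $P_m/p^l$ and $P_m/V^l$ are $B_r$-modules for large $r$. As $B_r$ is finite over $B_{r+1}$, their finite generation does not depend on $r$.
\end{notation}

\begin{lemma}\label{coherent}
The modules $H^j(P_m/V^l)$ are finitely generated, and their formation commutes with inverting any $g_i$. The kernel and cokernel of $V$ on $H^j(P_m/p^l)$ are finitely generated.
\end{lemma}

\begin{proof}
For the first assertion we may take $l=1$. Let $\cl N^i\subset W\omega^\bullet$ be the Nygaard filtration, with terms $p^{i-1-b}VW\omega^b$ for $b<i$ and $W\omega^b$ for $b\ge i$. Then $W\omega^{<m}/V=W\omega^\bullet/\cl N^m$. By (W3), the map $\varphi/p^i$ identifies $\cl N^i/\cl N^{i+1}$ with $\tau^{\le i}(W\omega^\bullet/p)\simeq\tau^{\le i}\omega_Y^\bullet$. The cohomology sheaves of this complex are coherent over $\cl O_Y^p$, and $Y$ is proper over $R/\pi$. The first assertion follows.

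Write $\cl P=W\omega^{<m}$. The map $V$ on $\cl P/p^l$ factors as
$$\cl P/p^l\cong V\cl P/p^lV\cl P\hookrightarrow\cl P/p^lV\cl P\twoheadrightarrow\cl P/p^l.$$
The cokernel of the injection and the kernel of the surjection are both isomorphic to $\cl P/V$. This gives the second assertion.
\end{proof}

The next proof adapts the stabilization argument of Hartshorne--Speiser \cite{HS77}, in the form due to Gabber.

\begin{lemma}\label{Vtors}
The $V$-power torsion of $H^j(P_m/p^l)$ is killed by a power of $V$, and is finitely generated.
\end{lemma}

\begin{proof}
Put $H=H^j(P_m/p^l)$. It is a module over $B_l\cong B$, which we rename $B$. The groups $K_i=H[V]\cap V^iH$ form a decreasing chain of finitely generated $B_1$-modules. It suffices to show that $K_i=0$ for large $i$.

Suppose not. The supports of the $K_i$ stabilize, and so do their lengths at a generic point of the stable support. After replacing $H$ by some $V^iH$, we thus find a prime $\fr p\ni p$ of $B$ at which all the $K_i$ have the same non-zero localization.

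Let $H'$ be the submodule of those $x\in H$ whose image in each $H/V^iH$ is killed by an element outside $\fr p$. It contains $H[V]$. Moreover $Vx\in H'$ implies $x\in H'$. Indeed, $aVx=V^{i+1}y$ gives $F(a)x-V^iy\in H[V]$, and $F(a)\notin\fr p$ if $a\notin\fr p$.

Since $H/VH$ is noetherian, there is $a\notin\fr p$ with $aH'\subset VH$, hence with $aH'\subset VH'$. Replacing $a$ by $a^{p^l}$, we may assume that $F(a)$ acts as $a^p$. Then
$$a^2H'\subset V(a^pH')\subset V(a^2H').$$
As $H$ is derived $V$-complete, $a^2H'=0$. So $F(a)$ kills $K_0$, a contradiction.
\end{proof}

\begin{prop}\label{next}
Let $m\ge1$, and suppose that $H^{j-1}(P_b)$ is small for all $b<m$. Put $N=H^{j-m+1}(Y,W\omega^{m-1})$.
\begin{enumerate}[(i)]
\item There are an integer $c$ and a small submodule $N_0\subset N$ such that, for all $l$, the kernel of $N\to H^j(P_m/V^{l+c})$ lies in $V^lN+N_0$.
\item $N$ has bounded torsion, and $\overline N/V\overline N$ is a finitely generated $B$-module.
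\item $H^j(P_m)$ has bounded torsion.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$, starting from $P_0=0$, and the exact sequence
\begin{equation}\label{les}
H^{j-1}(P_{m-1})\to N\xrightarrow{f}H^j(P_m)\to H^j(P_{m-1}).
\end{equation}
Put $N_0=\ker f$. It is small and derived complete. Let $p^c$ kill the torsion of $H^j(P_{m-1})$. On this group $V_m$ acts as $pV_{m-1}$ and divides $p^m$. So its $V_m$-power torsion is killed by $V_m^c$. If $f(x)=V^{l+c}y$, it follows that $V^cy\in\im f$, and hence $x\in V^lN+N_0$. This proves (i).

By (i) for $l=1$ and Lemmas \ref{coherent} and \ref{complete}(ii), the $B$-module $N/(VN+N[p^i])$ is finitely generated for large $i$. The images in it of the submodules $N[p^{i'}]$ stabilize. So $N_{\tors}\subset N[p^i]+VN$ for large $i$. Since $FV=p$, we get $N_{\tors}=N[p^i]+VN_{\tors}$. Thus $p^iN_{\tors}=Vp^iN_{\tors}$, and this group is zero by derived completeness. This proves (ii). Finally $N/N_0$ has bounded torsion by Lemma \ref{complete}(iii), and (iii) follows from (\ref{les}).
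\end{proof}

\section{Boundedness of torsion}

\subsubsection*{\normalfont\textbf{The criterion}}

\begin{theorem}\label{criterion}
Let $X$ be a smooth affinoid over $C$, let $n\ge0$, and let $Y$ be as in Notation \ref{hyper}. Then conditions (i), (ii) and (iii) of Theorem \ref{A} are equivalent.
\end{theorem}

The growth argument announced in the introduction is the following.

\begin{prop}\label{growth}
Let $n\ge1$. Suppose that $H=H^n(P_n)$ has bounded torsion and that $p^cG^n$ is divisible. Then $p^c$ kills $H^{n+1}(P_n)[V^\infty]$, and $H$ is small.
\end{prop}

\begin{proof}
The group $H^{n+1}(P_n)$ has no non-zero divisible subgroup, so the first assertion follows from (\ref{Gseq}). Enlarge $c$ so that $p^cH_{\tors}=0$, and put $M=p^cH$. It is torsion-free and $p$-complete. The map $V$ is injective on $M$, and $p^nM\subset VM$.\smallskip

\emph{Step 1: $V^sM\subset pM$ for some $s$.} Let $G'\subset G^n$ be the left term of (\ref{Gseq}). We have $p^cG^n\subset G'$, so
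$$p^cG'\subset p^cG^n=p^{2c+1}G^n\subset p^{c+1}G'.$$
Apply this to $V^{-l}x$, for $x\in H$. We find $y\in H$ such that $p^cx-V^ly$ is $V$-power torsion in $H/p^{c+1}H$. This group embeds in $H^n(P_n/p^{c+1})$. By Lemma \ref{Vtors}, its $V$-power torsion is killed by some $V^s$, so it is also $V$-adically separated. Since $l$ is arbitrary, $V^sp^cx\in p^{c+1}H$.\smallskip

\emph{Step 2: each $M/p^jM$ is a finitely generated $B_r$-module for large $r$.} Let $T_i$ be the $V$-power torsion of $H^n(P_n/p^i)$. It is finitely generated by Lemma \ref{Vtors}. We claim that for $i\ge c$,
$$p^cH/p^iH=\im(T_{i+c}\to T_i)\cap\ker(T_i\to T_c).$$
The inclusion $\subset$ follows from Step 1. Conversely, the boundary in $H^{n+1}(P_n)$ of an element of $T_{i+c}$ is $V$-power torsion, so it is killed by $p^c$. Its image in $T_i$ therefore has zero boundary and lies in $H/p^iH$. If it also vanishes in $T_c$, it lies in $p^cH/p^iH$. This proves the claim. For the resulting module structures, the projections and the maps $p\colon M/p^j\to M/p^{j+1}$ are linear, and $V$ is semilinear.\smallskip

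\emph{Step 3: counting lengths.} We may assume $M\ne0$. Let $e$ be the dimension of the support of $M/pM$. For a finitely generated $p$-power torsion $B_r$-module $Q$ of dimension $\le e$, put
$$\mu(Q)=p^{-re}\sum_{\dim B_r/\fr p=e}\operatorname{length}Q_{\fr p}.$$
At the primes that contribute, $B_{r+1}\subset B_r$ has residue degree $p^e$. So $\mu$ is independent of $r$. It is additive, and a semilinear bijection $Q\to Q'$ gives $\mu(Q')=p^e\mu(Q)$.

Since $M$ is torsion-free, $\mu(M/p^jM)=j\mu(M/pM)$. Since $V$ is injective and $p^{n(l+1)}M\subset V^{l+1}M$, we obtain for all $l$
$$p^{le}\mu(M/VM)=\mu(V^lM/V^{l+1}M)\le n(l+1)\mu(M/pM).$$
If $e>0$, this forces $\mu(M/VM)=0$. Step 1 then gives $\mu(M/pM)=0$, contrary to the choice of $e$. So $e=0$. Thus $M/pM$ is finite-dimensional over $k$, and $M$ is finitely generated over $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
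Conditions (i) and (ii) are equivalent by Lemma \ref{complete}(i). By (\ref{les}), condition (iii) is equivalent to
\begin{equation}\tag{$S_n$}
H^j(P_m)\text{ is small whenever }m\le j\le n.
\end{equation}
For $n=0$ both (i) and $(S_0)$ hold, as $H^0(X,\Zz_p)$ and $H^1(X,\Zz_p)$ are torsion-free. By induction we may assume $n\ge1$ and $(S_{n-1})$. By Theorem \ref{formula}, we must show that $(S_n)$ holds if and only if $p^cG^n$ is divisible for some $c$.

Assume $(S_n)$. Then $H^{n+1}(P_n)$ has bounded torsion by Proposition \ref{next}. The $W$-module $M=\overline{H^n(P_n)}$ is finite free and derived $V$-complete. So $V$ is nilpotent on $M/pM$, and $M[1/V]=M[1/p]$. Now (\ref{Gseq}) gives $G^n\sim M[1/p]/M$. Hence some $p^cG^n$ is divisible.

Conversely, assume that $p^cG^n$ is divisible. By $(S_{n-1})$ and Proposition \ref{next}, the group $H^n(P_m)$ has bounded torsion for all $m\le n$. By Proposition \ref{growth}, $H^n(P_n)$ is small. Let $1\le m<n$ and put $H=H^n(P_m)$. We finish with a slope argument, in the manner of \cite{IR83}. Consider the exact sequence
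$$H^n(P_n)\to H\xrightarrow{\delta}H'\to H^{n+1}(P_n),\qquad H'=H^{n+1}(Y,W\omega^{[m,n)}),$$
where $W\omega^{[m,n)}$ is the part in degrees $m\le b<n$. The operator $\phi=\varphi/p^m$ acts on $H'$. It satisfies $V_n\phi=p^{n-m}$, and $\phi\delta V_m=\delta$ because $FdV=d$.

Let $x\in H$ and $l\ge0$. The image of $\phi^l\delta x$ in $H^{n+1}(P_n)$ is killed by $V_n^l$, hence by $p^c$. So $p^c\phi^l\delta x=\delta x_l$ for some $x_l\in H$. Then $\phi^l\delta(p^cx-V_m^lx_l)=0$, and applying $V_n^l$ shows that $\delta(p^cx-V_m^lx_l)$ is torsion.

The module $\delta^{-1}(H'_{\tors})$ is small, since $\ker\delta$ is. Its image $H_0$ in $\overline H$ is finitely generated by Lemma \ref{complete}(iii). We have shown that $p^c\overline H\subset H_0+V_m^l\overline H$ for all $l$. The module $\overline H$ is derived $V_m$-complete without $V_m$-torsion, so it is $V_m$-adically separated. The submodule $H_0$ is linearly compact over $W$, so it is closed. Hence $p^c\overline H\subset H_0$, and $H$ is small.
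\end{proof}

\subsubsection*{\normalfont\textbf{Isolated singularities and products}}

\begin{cor}\label{isolated}
Let $g_1,\dots,g_u\in R/\pi$ have finitely many common zeros. Suppose that the affinoids $\{|g_i|=1\}\subset X$ have bounded torsion in degrees $\le n+1$. Then so does $X$.

In particular, if $S$ is smooth or strictly semistable outside finitely many closed points of its special fiber, then $H^i(X,\Qq_p)$ is a Banach space for all $i$.
\end{cor}

\begin{proof}
Include the $g_i$ among the generators that define $B$. By induction we may assume $(S_{n-1})$ for $Y$. Let $b<n$ and $N=H^{n-b}(Y,W\omega^b)$. We must show that $N$ is small. Proposition \ref{next} applies with $j=n$ and $m=b+1$.

Let $N'\subset\overline N$ consist of the elements whose image in each $\overline N/V^l\overline N$ generates a $B$-module of finite length. It is $V$-adically closed, and $x\in N'$ if and only if $Vx\in N'$. So $N'/VN'$ embeds in the largest finite length submodule of $\overline N/V\overline N$, and $N'$ is finitely generated over the twisted power series ring $W[[V]]$. As $pN'\subset VN'$, the kernel and the cokernel of $V$ on $N'/p$ both have the dimension of $N'/VN'$. Thus $N'/p$ is a torsion $k[[V]]$-module. It is therefore finite-dimensional, and $N'$ is small.

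Let $x\in N$ vanish on each open set $Y[1/g_i]$. By Lemma \ref{coherent}, its image in each $H^n(P_{b+1}/V^l)$ generates a module of finite length. By Proposition \ref{next}(i) and Lemma \ref{complete}(iii), its class in $\overline N$ lies in $N'$. The quotient of $N$ by all such $x$ embeds in $\prod_iH^{n-b}(Y[1/g_i],W\omega^b)$, which is small by Theorem \ref{criterion}. So $N$ is small.

For the last assertion, an affine strictly semistable scheme is its own hypercover, and its groups $H^a(Y,W\omega^b)$ vanish for $a\ge1$.
\end{proof}

\begin{cor}
Suppose that $H^a(Y,W\omega^b)[1/p]\ne0$, with $a\ge1$ and $a+b\le n$. Then the product of $X$ with the closed unit disc has unbounded torsion in some degree $\le n+1$.
\end{cor}

\begin{proof}
Let $x$ be a non-torsion class. The classes $[t]^jx$ on $Y\times\mathbb A^1$ are linearly independent, as one sees by restricting to $t=\lambda$ for $\lambda\in k$. Apply Theorem \ref{criterion}.
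\end{proof}

\section{The Lubin--Tate and Drinfeld towers}

In this section $C=\mathbb C_p$, with maximal ideal $\fr m_C\subset\cl O_C$. Let $L$ be a finite extension of $\Qq_p$ with uniformizer $\varpi$ and residue field $\Ff_q$. Let $\Tt=\{|t|=1\}$ be the unit circle.

\subsubsection*{\normalfont\textbf{Lubin--Tate spaces}}

\begin{theorem}\label{LT}
Let $M$ be the generic fiber over $C$ of the deformation space of a one-dimensional formal $\cl O_L$-module of height $h\ge3$, with Drinfeld level $\varpi^\nu$ structure for some $\nu\ge1$. Then $H^i(M,\Zz_p)$ has unbounded torsion for $2\le i\le h-1$.
\end{theorem}

Theorem \ref{criterion} suggests this result. The locus of height $2$ has positive dimension, and its transversal Milnor fiber is a curve of positive genus. Since $M$ is not affinoid, we construct the classes directly.

\begin{lemma}\label{glue}
Let $Z=Z_1\cup Z_2$ be an affinoid covering of a reduced affinoid, and let $\gamma\in\fr m_C$. A single power of $p$ kills all line bundles glued from trivial ones by elements of $1+\gamma\cl O^+(Z_1\cap Z_2)$.
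\end{lemma}

\begin{proof}
By Tate's acyclicity and the open mapping theorem, $p^c\cl O^+(Z_1\cap Z_2)\subset\cl O^+(Z_1)+\cl O^+(Z_2)$ for some $c$. For $N$ depending only on $c$ and $\gamma$, the $p^N$-th power of the cocycle lies in $\exp(p^{c+2}\cl O^+(Z_1\cap Z_2))$. So it is a coboundary.
\end{proof}

Let $m\ge3$ be prime to $p$, let $f_0$ be a binary form of degree $m$ over $\cl O_C$ with separable reduction, and let $0<|\rho|<1$. Put
$$X_1=\{(y_1,y_2):f_0(y_1,y_2)=1,\ |\rho y_1|\le1,\ |\rho y_2|\le1\}.$$
For $\gamma\in\fr m_C$, let $\cl L'_\gamma$ be the line bundle on $X_1\times\Tt$ glued from trivial bundles on $\{|y_1|\ge|y_2|\}$ and $\{|y_1|\le|y_2|\}$ by $1+\gamma t/(y_1y_2)$.

\begin{lemma}\label{curve}
The order of $c_1(\cl L'_\gamma)\in H^2(X_1\times\Tt,\Zz_p)$ tends to infinity as $|\gamma|\to1$.
\end{lemma}

\begin{proof}
Let $\cl C$ be the smooth plane curve $f_0(Y_1,Y_2)=Y_0^m$ over $\cl O_C$, and let $J$ be its Jacobian. The complement of $X_1$ in $\cl C_C$ consists of $m$ open discs of radius $|\rho|$, centered at the points where $Y_0=0$. Put $A=\cl O_C/\rho$ and $Q=J(A[t^{\pm1}])/J(A)$. By \cite[Lemma 6.2.4]{Lut16}, $\cl C_C\times\Tt$ has the same Picard group as its smooth formal model. Reduction modulo $\rho$ thus gives a map $\lambda\colon\Pic(\cl C_C\times\Tt)\to Q$ that kills $\Pic(\cl C)$.

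We claim that $\lambda$ factors through $\Pic(X_1\times\Tt)$. Line bundles on $\Tt^2$, and on the product of a closed disc with $\Tt$, are trivial. So every line bundle on $X_1\times\Tt$ extends to $\cl C_C\times\Tt$. The extensions of the trivial bundle are obtained by gluing with units on the products of the boundary circles with $\Tt$. Let $z=Y_0/Y_i$ be a parameter at one of the centers. Such a unit is a product of a unit on the closed disc times $\Tt$, a power of $z$, and a series
$$v=1+\sum\nolimits_{j\ge1}a_j(t)(\rho/z)^j,\qquad|a_j|<1.$$
The first two factors give bundles that come from $\cl C$. The series $v$ is defined on a punctured formal neighborhood of the center, where it is $1$ modulo $\rho$. So it gives a bundle that is trivial modulo $\rho$. This proves the claim.

Every map $\mathbb G_{m,k}\to J_k$ is constant. Hence $Q$ embeds in the limit of the groups $\ker(J(A[t]/(t-1)^j)\to J(A))$, each of which is bounded. So $\bigcap_rp^rQ=0$. By the Kummer sequence, $\lambda$ kills every line bundle on $X_1\times\Tt$ with $c_1=0$.

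The cocycle $1+\xi Y_0^2/(Y_1Y_2)$ defines a curve $P(\xi)$ in the formal group of $J$, and $\lambda(\cl L'_\gamma)=P(\gamma t)$. The derivative of $P$ at $0$ is the class of $Y_0^2/(Y_1Y_2)$ in $H^1(\cl C,\cl O)=\bigoplus_{j<m}H^1(\Pp^1,\cl O(-j))Y_0^j$. It is non-zero modulo $\fr m_C$. Multiplication by $p^r$ is finite on $J_k$, so some coordinate of $[p^r]P(\xi)$ has a unit coefficient in some degree $d_r\ge1$. If $|\gamma|^{d_r}>|\rho|$, then $p^r\lambda(\cl L'_\gamma)\ne0$, and so $p^rc_1(\cl L'_\gamma)\ne0$.
\end{proof}

\begin{rmk}\label{example}
The bundles $\cl L'_\gamma$ extend to the product of $X_1$ with the closed unit disc, where they are torsion by Lemma \ref{glue}. Taking $f_0=y_1^3+y_2^3$ and $\rho^3=p$ gives the example in the introduction.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{LT}]
Pullback along a finite flat covering has kernel killed by the degree. So we may take $\nu=1$. By \cite[\S3]{Yos10}, $M$ is then the hypersurface $u\prod_{a\ne0}\ell_a=\varpi$ in the open unit ball with coordinates $x_1,\dots,x_h$. Here $a$ runs through $\Ff_q^h\setminus\{0\}$, $u$ is a unit of $\cl O_C[[x]]$, and $\ell_a$ is the formal sum of the $[a_j](x_j)$. In particular
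$$\ell_a\equiv\sum\nolimits_j\tilde a_jx_j\mod(x_j:a_j\ne0)^2,$$
with $\tilde a_j$ the Teichmüller lifts. Proportional vectors give series that differ by units. Taking $(q-1)$-th roots, we find an open and closed subspace
$$U=\{f_1g=\tau\}\subset M,\qquad\tau^{q-1}=\varpi.$$
Here $f_1$ is the product of the $\ell_a$ over the $m=q+1$ lines in $\Ff_q^2\times0$, and $g$ is a unit times the product over the other lines. We have $f_1\equiv f_0(x_1,x_2)$ modulo $(x_1,x_2)^{m+1}$, for a form $f_0$ as above.\smallskip

\emph{The classes.} Choose $\epsilon$ with $\epsilon^m=\tau$. Since $f_1g\in(x_1,x_2)^m$, the space $U$ maps to the affinoid
$$Z=\Bigl\{(x_1,x_2,c_0,\dots,c_m):\sum c_jx_1^jx_2^{m-j}=\tau,\ |x_i|,|c_j|\le1\Bigr\}.$$
On $Z$ we have $\max(|x_1|,|x_2|)\ge|\epsilon|$. For $\gamma\in\fr m_C$, the cocycle $1+\gamma\epsilon^2/(x_1x_2)$ on $\{|x_1|=|x_2|\}$ thus defines a line bundle on $Z$, which is torsion by Lemma \ref{glue}. Let $\cl L_\gamma$ be its pullback to $U$. The $x_j$ are units on $U$. With their Kummer classes $\{x_j\}$ we form the torsion classes
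$$\alpha_\gamma=c_1(\cl L_\gamma)\cup\{x_4\}\cup\dots\cup\{x_{i+1}\}\in H^i(U,\Zz_p).$$

\emph{A test affinoid.} Fix $\rho$ with $|\epsilon|^{1/2}<|\rho|^{m+1}<1$. Choose $b_3,\dots,b_h\in C$ with $1>|b_3|>\dots>|b_h|>|b_3|^2$. On $\Tt^{h-2}$, with coordinates $t_3,\dots,t_h$, put $x_j=b_jt_j^m$. Each factor of $g(0,0,x_3,\dots,x_h)$ has a single dominant term. Therefore
$$g(0,0,x_3,\dots,x_h)=w^m,\qquad w=b\,t_3^{n_3}\cdots t_h^{n_h}(1+w'),\quad|w'|<1.$$
The integers $n_j\ge1$ do not depend on the $b_j$, and $|b|\to1$ as the $|b_j|$ tend to $1$. We may assume $|\rho b|^{m+1}\ge|\epsilon|^{1/2}$.

On $X_1\times\Tt^{h-2}$, substitute $x_1=\epsilon sy_1/w$ and $x_2=\epsilon sy_2/w$. The equation of $U$ becomes $s^m+e(s)=1$, where the power series $e$ has norm at most $|\epsilon|/|\rho b|^{m+1}\le|\epsilon|^{1/2}$. Hensel's lemma gives a solution $s\in1+\epsilon^{1/2}\cl O^+$. We obtain a map $\iota\colon X_1\times\Tt^{h-2}\to U$.

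The bundle $\iota^*\cl L_\gamma$ is glued by $1+\gamma w^2/(s^2y_1y_2)$. By Lemma \ref{glue}, dropping $s$ changes it by a bundle killed by $p^N$, with $N$ independent of $\gamma$ and of the $b_j$. The endomorphism $\beta=(w^2/b^2,t_4,\dots,t_h)$ of $\Tt^{h-2}$ is finite flat of degree $2n_3$, because its reduction is. We have
$$p^N\iota^*\alpha_\gamma=p^Nm^{i-2}\,\beta^*\bigl(c_1(\cl L'_{\gamma b^2})\cup\{t_4\}\cup\dots\cup\{t_{i+1}\}\bigr).$$

For an affinoid $Z'$, cup product with $\{t\}$ is an injection $H^j(Z',\Zz_p)\to H^{j+1}(Z'\times\Tt,\Zz_p)$. Indeed, the Mayer--Vietoris boundary for $Z'\times\Pp^1$ turns it into cup product with $\pm c_1(\cl O(1))$. So, up to a fixed factor, the order of $\alpha_\gamma$ is at least that of $c_1(\cl L'_{\gamma b^2})$. Let $|\gamma|$ and $|b|$ tend to $1$, and apply Lemma \ref{curve}.
\end{proof}

\subsubsection*{\normalfont\textbf{Drinfeld coverings}}

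Let $\Omega$ be Drinfeld's symmetric space for $\mathrm{GL}_h(L)$ over $C$. Let $M$ be a connected component of one of its finite étale coverings from \cite{Dri76}. The Galois group $\Delta$ of $M\to\Omega$ is a quotient of the group of norm one elements in the division algebra over $L$ of invariant $1/h$. The group $\mathrm{SL}_h(L)$ acts on $M$ and commutes with $\Delta$.

\begin{theorem}\label{Dr}
If $h\ge3$, a single power of $p$ kills the cokernels of all the maps $H^1(\Omega,\Zz/p^r)\to H^1(M,\Zz/p^r)$. The group $H^2(M,\Zz_p)$ has bounded torsion.
\end{theorem}

We deduce this from its $\ell$-adic analogue, for a prime $\ell\ne p$. For a rigid space $Z$, put $H^1_\ell(Z)=\lim H^1(Z',\Qq_\ell)$, the limit over the quasi-compact opens $Z'\subset Z$. The analogue is:
\begin{equation}\label{ladic}
\Delta\text{ acts trivially on }H^1_\ell(M).
\end{equation}
It follows from the computation of the cohomology of the tower in \cite[Théorème 4.1.2]{Dat07}, which rests on work of Boyer, Faltings and Fargues. By that theorem, an irreducible representation of dimension $>1$ of the unit group of the division algebra occurs in $H^j_c$ only for $j\le h-2+s$, where $s$ is a proper divisor of $h$. For $h\ge3$ this excludes $j=2h-3$, the degree Poincaré dual to $1$. Characters factor through the reduced norm, so (\ref{ladic}) holds.

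Picard varieties of special fibers will carry us from $\ell$ to $p$.

\begin{notation}
Let $\fr Z$ be a base change to $\cl O_K$ of a strictly semistable formal scheme. Assume that the irreducible components of its special fiber are proper. The Zariski sheaf $\cl M=\cl O[1/p]^\times/\pi^\Zz$ is an extension
$$1\to\cl O^\times\to\cl M\to\cl D\to0,$$
where $\cl D$ is the sum of the constant sheaves $\Zz$ on the components, modulo the diagonal. By pullback and pushout we get such an extension, still called $\cl M$, on any scheme or formal scheme $T$ over $\fr Z$. Put
$$\cl K(T,m)=H^1\bigl(T,[\cl M\xrightarrow{m}\cl M]\bigr).$$
This group classifies $\cl M$-torsors with a trivialization of their $m$-th power.

On $\fr Z_{\cl O_C}$ we have $\cl M=\cl O[1/p]^\times/\pi^\Qq$. Line bundles on $\fr Z_C$ are Zariski locally trivial on $\fr Z$. Indeed, locally they descend to a finite extension of $K$, and the class group of a log regular local ring is generated by the boundary divisors \cite[\S12.6]{GR}. Kummer theory therefore gives $H^1(\fr Z_C,\mu_m)=\cl K(\fr Z_{\cl O_C},m)$.

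Let $T$ be a finite union of components of the special fiber. Put $\Lambda_T=H^0(T,\cl M)/H^0(T,\cl O^\times)$ and $J_T=(\Pic^0_T)_{\mathrm{red}}$. Then $\Lambda_T$ is a lattice. As $T$ has simple normal crossings, $J_T$ is a semi-abelian variety over $k=\overline\Ff_p$.
\end{notation}

\begin{lemma}\label{picard}
Let $A=k$ or $A=\cl O_C/\pi$. There are natural maps
$$\Lambda_T/m\oplus J_T(A)[m]\to\cl K(T_A,m)$$
whose kernels and cokernels are killed by an integer independent of $m$. Moreover $H^1_\ell(\fr Z_C)=\lim_T\bigl(\Lambda_T\otimes\Qq_\ell\oplus V_\ell J_T\bigr)$.
\end{lemma}

\begin{proof}
Functions on $T_A$ are locally constant, and $A^\times$ is divisible. So there is an exact sequence
$$0\to\Lambda_T/m\to\cl K(T_A,m)\to H^1(T_A,\cl M)[m]\to0,$$
and $\Pic(T_A)[m]=H^1(T_A,[\cl O^\times\xrightarrow{m}\cl O^\times])$ maps naturally to the middle term.

The kernel of $J_T(A)\to H^1(T_A,\cl M)$ is a finitely generated subgroup of the torsion group $J_T(k)$, so it is finite. The cokernel is an extension of a finitely generated group by a group of finite exponent. This is because $H^1(T,\cl D)$ and the Néron--Severi group of $T$ are finitely generated, and $\Pic^0_T/J_T$ is a finite group scheme. The first assertion follows.

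The sheaf $1+\fr m_C\cl O$ is uniquely $\ell$-divisible. So $H^1(\fr U_C,\mu_{\ell^r})=\cl K(\fr U_k,\ell^r)$ for each quasi-compact open $\fr U\subset\fr Z$. Every $\fr U_k$ lies in some $T$, and every $T$ lies in some $\fr U_k$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{global}
Suppose that $\fr Z$ has finitely many connected components, and that a finitely presented group acts on $\fr Z$, freely and with finitely many orbits on the irreducible components of the special fiber. Put $A=\cl O_C/\pi$. There are integers $d$ and $c$ with the following property, for all $r$. If $y\in H^1(\fr Z_C,\mu_{p^r})$ vanishes in $\cl K(T_A,p^r)$ for every connected union $T$ of at most $d$ components, then $p^cy=0$.
\end{lemma}

\begin{proof}
Passing to a subgroup of finite index, we may assume $\fr Z$ connected. Consider the graph whose vertices are the components $T_i$, with an edge when two of them meet. Since the group is finitely presented, the fundamental group of this graph is normally generated by loops of bounded length. Take $d$ larger than this length and than all valencies.

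Represent $y$ by a torsor with trivialized $p^r$-th power. Over a connected $T_A$ as in the statement, its trivializations form a torsor under $\mu_{p^r}(A)$, and restriction to any component is a bijection. We get a local system on the graph with trivial monodromy along short loops. So it has a global section $(s_i)$. Each $s_i$ extends to the union of the components that meet $T_i$. These extensions agree on every component, so they glue. Thus $y$ vanishes in $\cl K(\fr Z\otimes A,p^r)$.

It follows that $y$ comes from $H^1$ of the complex $[1+\pi\cl O\xrightarrow{p^r}1+\pi\cl O]$ on $\fr Z_{\cl O_C}$. Choose $c$ with $(1+\pi\cl O)^{p^c}\subset1+p^2\cl O$. By the logarithm, $p^cy$ comes from $H^0(\fr Z_{\cl O_C},\cl O/p^r)$. The special fiber is reduced and connected with proper components, so dévissage shows that this group is $\cl O_C/p^r$. Hence $p^cy$ is the Kummer class of a constant, which is zero.
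\end{proof}

\begin{proof}[Proof of Theorem \ref{Dr}]
Fix $\sigma\in\Delta$. We first show that a single power of $p$ kills $\sigma^*-1$ on all the groups $H^1(M,\mu_{p^r})$.

Choose a sufficiently small torsion-free cocompact lattice $\Gamma\subset\mathrm{SL}_h(L)$. It is finitely presented. The quotient by $\Gamma$ of the standard formal model of $\Omega$ is projective \cite{Mus78}. For $K$ large, let $\cl X$ be its normalization over $\cl O_K$ in the smooth projective variety $M/\Gamma$. Then $\sigma$ acts on $\cl X$, and $M\to M/\Gamma$ comes from a Zariski locally trivial $\Gamma$-covering of the completion of $\cl X$.

After enlarging $K$, de Jong's theorem provides the following schemes, each a disjoint union of base changes of strictly semistable schemes:
\begin{itemize}
\item an alteration $g\colon\cl Z_0\to\cl X$;
\item an alteration $\cl Z_1$ of the union of the dominant components of $\cl Z_0\times_{\cl X}\cl Z_0$, with projections $d_0,d_1$;
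\item a scheme $\cl Z_2$ with two alterations $a,b\colon\cl Z_2\to\cl Z_0$ such that $ga=\sigma gb$.
\end{itemize}
Let $\fr Z_i$ be the induced $\Gamma$-coverings of their completions, and let $Z_i=\fr Z_{i,C}$. Put $v=d_0^*-d_1^*$ and $u=a^*-b^*$.\smallskip

\emph{The $\ell$-adic relation.} Let $y\in H^1_\ell(Z_0)$ satisfy $vy=0$. Over a dense Zariski open subset of $M/\Gamma$ the alterations are finite étale, and there $g^*g_*y=\deg(g)y$. On a smooth space, restriction to a dense Zariski open subset is injective on $H^1$. So the equality holds on $Z_0$. Thus $y$ comes from $M$, and $uy=0$ by (\ref{ladic}).\smallskip

\emph{Passage to $p$.} Apply Lemma \ref{global} to $\fr Z_2$. This has finitely many connected components, since each of them dominates $M$. Let $T_2$ be a finite union of components of its special fiber that contains a $\Gamma$-translate of every connected union of at most $d$ components.

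Write $\mathbb M_T=(\Lambda_T,J_T)$. By Lemma \ref{picard} and the Mittag-Leffler property for finite-dimensional spaces, there are finite unions of components $T_0$ in $\fr Z_0$ and $T_1$ in $\fr Z_1$ with the following property. The maps
$$u\colon\mathbb M_{T_0}\to\mathbb M_{T_2},\qquad v\colon\mathbb M_{T_0}\to\mathbb M_{T_1}$$
are defined, and $\ker v\subset\ker u$ on $\ell$-adic realizations. Pairs of a lattice and a semi-abelian variety over $\overline\Ff_p$ form a semisimple category up to isogeny, and the $\ell$-adic realization is faithful. So $Nu=wv$ for some integer $N\ge1$ and some morphism $w\colon\mathbb M_{T_1}\to\mathbb M_{T_2}$.

Now let $x\in H^1(M,\mu_{p^r})$. We have $vg^*x=0$. By the relation $Nu=wv$ and Lemma \ref{picard} for $A=\cl O_C/\pi$, the class $p^cug^*x$ vanishes in $\cl K(T_{2,A},p^r)$, with $c$ independent of $x$ and $r$. Applying this to the translates of $x$, we see that it vanishes on all translates of $T_2$. By Lemma \ref{global}, after enlarging $c$,
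$$0=p^cug^*x=p^c(gb)^*(\sigma^*x-x).$$
Restricting again to a dense Zariski open subset shows that the degree of $gb$ kills the kernel of $(gb)^*$ on $H^1$. So a fixed power of $p$ kills $\sigma^*x-x$.\smallskip

\emph{Conclusion.} Let $f\colon M\to\Omega$ be the projection. Summing over $\Delta$ gives $p^c|\Delta|x=p^cf^*f_*x$ for a fixed $c$, which is the first assertion. The group $H^2(\Omega,\Zz_p)$ is torsion-free \cite[Theorem 1.1]{CDN21}, so $f_*x$ lifts to $\Zz_p$-coefficients. Hence $p^c|\Delta|$ kills
$$\coker\bigl(H^1(M,\Zz_p)\to H^1(M,\Zz/p^r)\bigr)=H^2(M,\Zz_p)[p^r]$$
for every $r$.
\end{proof}

\end{document}
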